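\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,titlesec}
\titleformat{\subsection}[runin]{\bfseries}{}{0.0em}{}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nv}{N_{\mathrm v}}
\begin{document}

\title{Vortex number and vortex-free ring of a rotating Bose gas from weak coupling to unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feynman's rule assigns $\Omega R^2$ vortices to a superfluid of radius $R$ rotating at frequency $\Omega$. Simulations of a disk-shaped Bose gas in the crossover from weak coupling to unitarity give about half that number. We determine the missing vortices for the ground states of the quasi-two-dimensional nonlinear Schr\"odinger equation. We prove that in a large cloud all vortices have unit positive circulation, that they are surrounded by a vortex-free ring, and that their number is
$\Omega R^2-[K+o(1)]R\sqrt{\Omega L}$. Here $L$ is an explicit logarithm and $K$ is the minimum of a function of one variable built from the equation of state. The error is uniform in the scattering length, unitarity included. The coefficient $K$ equals $4/\sqrt3$ in Gross-Pitaevskii theory and $5\sqrt{2/7}$ at unitarity. We also obtain the width of the ring and the root-mean-square size of the cloud.
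\end{abstract}

A rotating Bose gas fills with quantized vortices \cite{abo}, and their number is among its simplest observables. Adhikari and Salasnich \cite{AS} proposed an equation of state that joins the weak-coupling and unitary limits, and computed the vortex lattice of a disk-shaped cloud of 500 atoms at one rotation frequency. They found that the vortex number and the root-mean-square (rms) size level off as the scattering length $a$ grows, whereas in Gross-Pitaevskii (GP) theory both keep increasing. Their results are numerical and give no formula for other parameters. Feynman's rule \cite{feyn} does not supply one, since it exceeds their counts by factors between $1.7$ and $3$.

A vortex deficit has long been expected. Continuum models of helium predict a vortex-free strip along the wall of a rotating bucket \cite{hall,SF}, and Sheehy and Radzihovsky \cite{SR} derived a reduced vortex density in an inhomogeneous condensate. The rigorous results that we know concern the cubic GP nonlinearity. Ignat and Millot \cite{IM} found the first critical frequency. Correggi and Rougerie \cite{CR} studied the weak limit of the vorticity at frequencies of that order. At higher frequencies Kachmar \cite{kach} obtained the leading energy and the bulk vortex density. Recently Di Fratta and Slastikov \cite{DS} proved crystallization as the rotation approaches the trap frequency at fixed coupling. They also found the first correction to the smoothed vortex count in the interior of the cloud. That limit belongs to the lowest Landau level, where the vortex cores are as large as their spacing.

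Here we treat large clouds with small cores, including the case of fixed rotation frequency considered in Ref.~\cite{AS}. We prove a two-term law for the total number of vortices that holds along the whole crossover. To our knowledge its second term is new even for the GP equation. It comes from a thin layer at the edge, whose energy lies far below the error of the known energy expansions in this regime. We therefore work with pointwise bounds on the stream function of the current.

\section*{Results}

\subsection*{Model and equation of state}

{\it Energy}: We set $\hbar=m=\omega=1$, where $\omega$ is the frequency of the isotropic trap in the plane, and write $\kappa=1-\Omega^2$. A ground state $\phi$ minimizes the energy in the rotating frame,
\begin{equation}\label{E}
E=\int\Big[\tfrac12|(\nabla-i\Omega x^\perp)\phi|^2+\tfrac12\kappa r^2|\phi|^2+e(|\phi|^2)\Big]d^2x ,
\end{equation}
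subject to $\int|\phi|^2=N$. Here $r=|x|$, $x^\perp=(-x_2,x_1)$ and $e(n)=\int_0^n\mu$.

{\it Bulk chemical potential}: We assume only that $\mu>0$ is $C^2$ on $(0,\infty)$ and that, for some constant $\Gamma$,
\begin{equation}\label{H}
\Gamma^{-1}\le n\mu'(n)/\mu(n)\le\Gamma,\qquad n^2|\mu''(n)|\le\Gamma\mu(n).
\end{equation}
For a transverse trap frequency $\lambda$, the quasi-two-dimensional crossover model of Ref.~\cite{AS} is
\begin{equation}\label{co}
\mu(n)=gn\,\frac{1+2b_1n^{1/2}}{1+b_1n^{1/2}+b_2n^{5/6}},\qquad g=2a\sqrt{2\pi\lambda},
\end{equation}
with positive coefficients $b_1\propto a^{3/2}\lambda^{1/4}$ and $b_2\propto a^{5/2}\lambda^{5/12}$. As $a\to\infty$ it tends to $bn^{2/3}$, where $b=\sqrt{3/5}\,\eta(\lambda/\pi)^{1/3}$ and $\eta$ is the universal parameter of the unitary gas.

The ratio $n\mu'/\mu$ of Eq.~(\ref{co}) lies between $1/6$ and $3/2$. Its derivative with respect to $\ln n$ is a difference of two variances of exponents in $[0,5/6]$, so it is at most $1/4$ in modulus. Hence (\ref{H}) holds with $\Gamma=6$ for all $\lambda$, all $\eta$ and all $0<a\le\infty$.

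{\it Length scales}: Let $P(h)=\int_0^h\mu^{-1}$ be the pressure, where $\mu^{-1}$ is the inverse function. The Thomas-Fermi radius $R$ is fixed by
\begin{equation}\label{R}
N=(2\pi/\kappa)\,P(\kappa R^2/2).
\end{equation}
The local healing length is $\xi=[\kappa(R^2-r^2)/2]^{-1/2}$. We define
\begin{equation}\label{L}
L=\tfrac12\ln\big(\kappa R\,\Omega^{-3/2}\big),\qquad \ell=\sqrt{L/\Omega}.
\end{equation}
The length $\ell$ will be the thickness of the edge layer, and $L$ is essentially $\ln(\ell/\xi)$ in that layer. At a distance $y\ell$ inside the edge the Thomas-Fermi density is asymptotically proportional to
\[
\nu(y)=\mu^{-1}(\kappa R\ell y)/\mu^{-1}(\kappa R\ell).
\]
The equation of state enters the vortex deficit through
\begin{equation}\label{K}
K=\min_{y>0}J(y),\qquad
J(y)=\frac{\frac12\nu(y)+2\int_0^y t\,\nu(t)\,dt}{\int_0^y\nu(t)\,dt}.
\end{equation}

\subsection*{Number of vortices and size of the cloud}\

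\medskip\noindent{\bf Theorem.} {\it Fix $\Gamma$ and $\Omega_0<1$. Consider any sequence of equations of state obeying (\ref{H}), atom numbers $N$ and frequencies $0<\Omega\le\Omega_0$ along which
\[
R\to\infty,\qquad \Omega R^2/\ln R\to\infty ,
\]
and any ground states of (\ref{E}). There is $\sigma_0>0$, depending only on $\Gamma$, such that for each fixed $\sigma\in(0,\sigma_0)$ the following holds for large $R$.

(i) The zeros of $\phi$ in $r\le R-\sigma\ell$ lie in discs of radius $O(\xi)$, at mutual distances at least $\ell/(2L^2)$. The phase winds by $+2\pi$ around each disc. No disc meets the ring $\sigma\ell\le R-r\le\sigma_0\ell$.

(ii) The number of these vortices is
\begin{equation}\label{main}
\Nv=\Omega R^2-[K+o(1)]\,R\sqrt{\Omega L}.
\end{equation}

(iii) If $\nu$ converges and the limiting $J$ has a single minimum point $y_*$, the outermost of these vortices lies at $R-r=[y_*+o(1)]\ell$.

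(iv) The mean-square radius is}
\begin{equation}\label{rms}
\langle r^2\rangle=\frac{2}{\kappa P(\kappa R^2/2)}\int_0^{\kappa R^2/2}P(h)\,dh\;\big[1+o(\ell/R)\big].
\end{equation}

The proof is given in Methods. Since the sequence is arbitrary, the errors are uniform in $a$ and $\lambda$. The ring makes $\Nv$ an unambiguous integer, because it separates the vortices of the cloud from any zeros in the dilute tail.

{\it Origin of the formula}: Inserting one vortex at a point of density $n$ in the edge layer costs about $\pi nL$. It gains $2\pi|\psi|$, where $\psi$ is the stream function of the current. A ground state therefore has $|\psi|\le nL/2$ to leading order, and we show that equality holds around every existing vortex. In the ring the flow is irrotational, so that $\psi$ is proportional to $L\int_0^y\nu(t)(K-2t)\,dt$, with $K$ measuring the missing circulation. Equation (\ref{K}) selects the value of $K$ for which this function just touches the bound.

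{\it Weak coupling and unitarity}: If $\mu\propto n^{1/s}$ then $\nu=y^s$ and
\[
J(y)=\frac{s+1}{2y}+\frac{2(s+1)}{s+2}\,y .
\]
It follows that
\begin{equation}\label{power}
K=\frac{2(s+1)}{\sqrt{s+2}},\qquad y_*=\frac{\sqrt{s+2}}2,\qquad \langle r^2\rangle\simeq\frac{R^2}{s+2}.
\end{equation}
GP theory has $s=1$ and the unitary gas has $s=3/2$, so that
\begin{align}
\text{GP:}&& R^2&=2\Big(\frac{gN}{\pi\kappa}\Big)^{1/2},& K&=\frac4{\sqrt3},& y_*&=\frac{\sqrt3}{2},\label{gp}\\
\text{unitarity:}&& R^2&=\frac{2b^{3/5}}{\kappa}\Big(\frac{5\kappa N}{4\pi}\Big)^{2/5},& K&=5\sqrt{\frac27},& y_*&=\sqrt{\frac78}.\label{un}
\end{align}
The GP count grows as $\sqrt a$. In the crossover model $R$ and $K$ tend to the values (\ref{un}) as $a\to\infty$. For large clouds this proves the saturation seen in Ref.~\cite{AS} and identifies its level.

{\it Comparison with published simulations}: Reference \cite{AS} solves the three-dimensional equation with $N=500$, $\lambda=900$, $\Omega=0.4$, $\eta=4.7$ and an oscillator length of $1\,\mu$m. The table compares its counts with the closed formulas above. The scattering length is given in Bohr radii $a_0$.

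\begin{center}
\begin{tabular}{lccc}
\hline
Model & $\Omega R^2$ & $\Omega R^2-KR\sqrt{\Omega L}$ & Ref.~\cite{AS}\\
\hline
GP, $a=500a_0$ & 22.0 & 8.3 & 7\\
GP, $a=2000a_0$ & 43.9 & 23.5 & 19\\
GP, $a=3000a_0$ & 53.8 & 30.9 & 31\\
GP, $a=4000a_0$ & 62.1 & 37.3 & 37\\
Unitarity & 49.7 & 24.4 & 22 (crossover, $a=4000a_0$)\\
\hline
\end{tabular}
\end{center}

The second term accounts for most of the difference from Feynman's rule. This comparison is only an illustration. Here $L$ is below 2, and the theorem does not determine the constant inside the logarithm.

\section*{Discussion}

Equations (\ref{main}) and (\ref{rms}) give the two benchmarks of Ref.~\cite{AS} for every scattering length and every sufficiently large cloud. They apply from frequencies well above the first critical one, which is of order $\ln R/R^2$, up to any fixed fraction of the trap frequency. The relative deficit is of order $\sqrt{\ln R/(\Omega R^2)}$, so it remains large in clouds with tens of vortices.

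The two terms of Eq.~(\ref{main}) probe different densities. The radius depends on the equation of state up to the central chemical potential $\kappa R^2/2$. The coefficient $K$ depends on it only at the much smaller scale $\kappa R\ell$. A cloud can thus be nearly unitary at its center while $K$ is still far from its unitary value. Setting $s=0$ formally in Eq.~(\ref{power}) gives the ring width $\sqrt{L/2\Omega}$, the value predicted for a bucket \cite{hall,SF}.

The theorem concerns the planar equation with an isotropic trap. It does not cover the three-dimensional equation, gives no rate for the $o(1)$ term, and does not assert that the vortex pattern is triangular.

\section*{Methods}

Below, $c$ and $C$ are positive constants that may depend on $\Gamma$, $\Omega_0$ and two fixed numbers $\sigma$ and $T$. These two can be taken as small and as large as we please. We write $A\asymp B$ for $cB\le A\le CB$, and we pass to subsequences freely. Interior elliptic estimates, Harnack's inequality and the maximum principle are used in their standard forms \cite{GT}.

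The bound on $\psi$ is a pointwise version of the balance of vortex cost and gain in Refs.~\cite{IM,CR}, which leads to an obstacle problem in superconductivity \cite{SS}. Maximum principles have been used to separate point vortices, for example in Ref.~\cite{CJ}.

\subsection*{Scaling and density bounds}

Condition (\ref{H}) gives $t^{1/\Gamma}\le\mu(tn)/\mu(n)\le t^\Gamma$ for $t\ge1$, and $e(n)\asymp n\mu(n)$. The hypotheses give $L\asymp\ln R$ and $1\le\ell\ll R$.

Ground states exist because the trap is confining. They are $C^2$ and vanish at infinity. Write the Lagrange multiplier as $\kappa R_*^2/2$. Multiplying the Euler-Lagrange equation by $\bar\phi$ shows that $NR_*^2\asymp E$. The Thomas-Fermi energy bounds $E$ from below by $cNR^2$, and a smooth bump of radius $R$ gives $E\le CNR^2$. Hence $R_*\asymp R$.

From now on lengths are measured in units of $\ell$ and energies in units of $\ell^{-2}$, with densities unchanged. Put $S=R_*/\ell\to\infty$ and call $y=S-r$ the depth. With $\rho=|\phi|^2$ and $D=\nabla-iLx^\perp$,
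\begin{equation}\label{EL}
-\tfrac12D^2\phi+[\mu(\rho)-h]\phi=0,\qquad h=h_1\Big(y-\frac{y^2}{2S}\Big),
\end{equation}
where $h_1=\kappa R_*\ell^3\asymp L^{3/2}e^{2L}$. Let $n=\mu^{-1}(h_+)$ and $\xi=h^{-1/2}$. Let $n_0$ and $h_0$ be the central values of $n$ and $h$. Then $h_0\asymp R^2\ell^2$ and $\int\rho\asymp n_0S^2$. For $y\ge\sigma$,
\[
L-C\le\ln(1/\xi)\le CL,\qquad |\nabla n|\le Cn/y,\qquad|\nabla^2n|\le Cn ,
\]
and $\ln(1/\xi)=L+O(\ln L)$ if also $y\le T$. In estimates near a point $p$, the letter $\xi$ means $\xi(p)$.

The modulus $f=|\phi|$ obeys Kato's inequality $\Delta f\ge2[\mu(f^2)-h]f$, so $\rho\le n_0$. Let $p$ have depth at least $\sigma$, and let $n_+$ be the maximum of $n$ on the disc $B(p,\xi^{1/2})$. There $w=(f-\sqrt{n_+})_+$ satisfies $\Delta w\ge c\xi^{-2}w$. Hence $w(p)\le C\sqrt{n_0}\exp(-c\xi^{-1/2})$. Since $n_0/n\le R^C$ and $1/\xi\ge R^c$, this bound and interior estimates on the scale $\xi$ give
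\begin{equation}\label{sup}
\rho\le(1+C\xi^{1/2})\,n,\qquad|D\phi|\le C\sqrt n/\xi\qquad(y\ge\sigma).
\end{equation}
Taking for $n_+$ the value at depth $2\sigma$ gives $\rho\le Cn|_{y=\sigma}$ for $y\le\sigma$. For $y\le-1/4$ we have $\Delta f\ge h_1f/2$. Comparison with an exponential then shows that, for every $k$ and large $R$,
\begin{equation}\label{tail}
|\phi|+|D\phi|\le R^{-k}e^{y}\sqrt{n|_{y=1}}\qquad(y\le-1).
\end{equation}

The current $j=\operatorname{Im}(\bar\phi D\phi)$ is divergence free. Thus $j=(-\partial_2\psi,\partial_1\psi)$ for a stream function $\psi$ that vanishes at infinity. It is negligible for $y\le-1$, and $|\nabla\psi|\le Cn/\xi$ for $y\ge\sigma$. Where $\phi\ne0$, the field $j/\rho$ is the phase gradient minus $Lx^\perp$. Therefore
\begin{equation}\label{flux}
\dv\frac{\nabla\psi}{\rho}=-2L,\qquad
\oint_{\partial G}\frac{\partial_{\rm out}\psi}{\rho}=2\pi\deg(\phi,\partial G)-2L|G|
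\end{equation}
for any disc $G$ with no zero on its boundary.

\subsection*{Inserting a vortex pair}

Let $\mathcal G[\phi]=\int[\frac12|D\phi|^2+e(|\phi|^2)-h|\phi|^2]$. For a competitor $\tilde\phi$ with density $\tilde\rho$, Eq.~(\ref{EL}) gives
\[
\mathcal G[\tilde\phi]-\mathcal G[\phi]=Q[\tilde\phi]+\int B(\tilde\rho,\rho),
\]
where
\[
Q[\tilde\phi]=\int\tfrac12|D\tilde\phi|^2+[\mu(\rho)-h]\tilde\rho,\qquad
B(\tilde\rho,\rho)=e(\tilde\rho)-e(\rho)-\mu(\rho)(\tilde\rho-\rho).
\]
Let $p$ have depth at least $\sigma$. Suppose that $\tilde\rho=\rho$ outside one or two discs of radius $O(\xi)$, on which both densities are $O(n(p))$. We claim that
\begin{equation}\label{stab}
\mathcal G[\tilde\phi]\ge\mathcal G[\phi]-o(n(p)).
\end{equation}
Indeed, $\sqrt t\,\tilde\phi$ has the correct norm for some $t=1+O(n\xi^2/n_0S^2)$. Minimality gives $Q[\tilde\phi]+t^{-1}\int B(t\tilde\rho,\rho)\ge0$. Replacing $t$ by 1 changes the integral over the discs by $O(|t-1|n)$. It changes the remaining integral by $O((t-1)^2h_0n_0S^2)$, which is $O(n/h_0)$ because $h\ge\sigma h_0/S$. This proves (\ref{stab}).

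Now take $\tilde\phi=u\phi$, where $u=1$ outside a compact set. Testing Eq.~(\ref{EL}) with $|u|^2\bar\phi$, as in Ref.~\cite{LM}, gives
\[
Q[u\phi]=\int\tfrac12\rho|\nabla u|^2-\psi\operatorname{curl}\operatorname{Im}(\bar u\nabla u).
\]
Let $q$ be a second point with $3\xi\le|p-q|\le T$, of depth either at least $\sigma$ or at most $-2$. In complex notation choose
\[
u(x)=\frac{x-p}{\max(|x-p|,\xi)}\;\frac{\bar x-\bar q}{\max(|x-q|,\xi)}
\qquad\text{for }|x-p|\le2|p-q| .
\]
Farther out the phase of this expression is bounded and single valued. We cut it off to zero at $|x-p|=3|p-q|$.

Near $p$ we have $\rho\le n(p)(1+C|x-p|+C\xi^{1/2})$. The same holds near $q$ if $q$ is in the cloud, and otherwise (\ref{tail}) applies. Hence
\[
\int\tfrac12\rho|\nabla u|^2\le\pi[n(p)+n(q)]\ln(|p-q|/\xi)+Cn(p).
\]
The curl is supported in the two discs of radius $\xi$. It has bounded $L^1$ norm, and its integrals over them are $2\pi$ and $-2\pi$. Its term is therefore $-2\pi[\psi(p)-\psi(q)]+O(n(p))$. The term $\int B$ is $O(n(p))$. Applying (\ref{stab}) to $u$ and to $\bar u$ gives
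\begin{equation}\label{osc}
|\psi(p)-\psi(q)|\le\tfrac12[n(p)+n(q)]\ln\Big(2+\frac{|p-q|}{\xi}\Big)+Cn(p).
\end{equation}
For $|p-q|<3\xi$ this follows from the gradient bound. Placing $q$ at depth $-2$ gives
\begin{equation}\label{obst}
|\psi|\le\tfrac12nL+O(n\ln L)\qquad(\sigma\le y\le T).
\end{equation}

\subsection*{The flow outside the cores}

We use Meyers' estimate \cite{mey} in the following form. There is an absolute constant $\theta>0$ such that, if $|A-1|\le2\theta$ and $\dv(A\nabla w)=F$ on a disc of radius $\delta$, then the $L^{16}$ average of $|\nabla w|$ on the concentric disc of radius $\delta/2$ is at most $C(\delta^{-1}\operatorname{osc}w+\delta\sup|F|)$. We take $\theta\le1/4$ and define the core set
\[
\mathcal C=\{x:\ y>0,\ \rho\le(1-\theta)n\}.
\]
Suppose that $x$ has depth at least $\sigma$ and that $B(x,\delta)$ misses $\mathcal C$, where $2\xi\le\delta\le1/L$. We claim that at $x$
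\begin{gather}
|\nabla\psi|\le Cn\frac{\ln(\delta/\xi)}{\delta},\qquad
\Big|\frac\rho n-1\Big|+\xi\Big|\nabla\frac\rho n\Big|\le C\Big(\frac\xi\delta\Big)^{3/2},\label{far1}\\
\Big|\dv\frac{\nabla\psi}{n}+2L\Big|\le\frac{C}{\delta^2}\Big(\frac\xi\delta\Big)^{1/3}.\label{far2}
\end{gather}

By (\ref{sup}), (\ref{flux}), (\ref{osc}) and Meyers' estimate, the first bound holds for the $L^{16}$ average on $B(x,\delta/2)$. The function $w=\sqrt n-f$ solves
\[
-\Delta w+Vw=|\nabla\psi|^2/f^3-\Delta\sqrt n,\qquad
V=2f\,\frac{\mu(n)-\mu(f^2)}{\sqrt n-f}\asymp\xi^{-2}.
\]
The right side has $L^8$ norm at most $C\sqrt n\,\delta^{-7/4}\ln^2(\delta/\xi)$ on $B(x,\delta/2)$. The Green function of $-\Delta+c\xi^{-2}$ has $L^{8/7}$ norm $C\xi^{7/4}$. The maximum principle and H\"older's inequality thus give
\[
|w|\le C\sqrt n\,\big[(\xi/\delta)^{7/4}\ln^2(\delta/\xi)+e^{-c\delta/\xi}\big]\qquad\text{on }B(x,\delta/4).
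\]
Interior $W^{2,8}$ estimates on the scale $\xi$ give the same bound for $\xi|\nabla w|$ on $B(x,\delta/8)$. This proves the second part of (\ref{far1}).

In particular $|\nabla\ln\rho|\le C/\delta$ there. The gradient estimate for $\Delta\psi=\nabla\ln\rho\cdot\nabla\psi-2L\rho$ now gives the first part. Finally, (\ref{far2}) follows from the identity $\dv(\nabla\psi/n)=-2L\rho/n+\nabla(\rho/n)\cdot\nabla\psi/\rho$.

\subsection*{Structure of a core}

For the cubic equation the facts in this subsection go back to Refs.~\cite{sand,BMR}. We give a proof under (\ref{H}).

Let $p$ be any sequence of points of depth at least $\sigma$. The functions $e^{-i\xi Lp^\perp\cdot z}\phi(p+\xi z)/\sqrt{n(p)}$ converge in $C^1_{\rm loc}$, along a subsequence, to a function $U(z)$ that we call a profile. It satisfies $|U|\le1$ and $|\nabla U|\le C$. By (\ref{stab}) it minimizes
\[
\int\tfrac12|\nabla U|^2+W(|U|^2)
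\]
under bounded, compactly supported perturbations. Here $W(1)=0$ and $W'(t)=\lim\mu(tn)/\mu(n)-1$, so $W(t)\asymp(1-t)^2$ on $[0,1]$. By (\ref{osc}), the stream function of $U$ obeys $|\psi_U(z)-\psi_U(0)|\le\ln(2+|z|)+C$.

{\it Energy growth}: Let $F(r)$ be the energy of $U$ in $|z|<r$, for $r\ge2$. Let $Z$ be the harmonic function on $|z|<r-1$ with boundary values $U(re^{i\varphi})$. Then $|Z|\le1$, and Fourier series give $\int|\nabla Z|^2\le C\sqrt{rF'}$.

We use the averaged projection of Ref.~\cite{HL}. For $|\zeta|\le1/4$, let $\Pi_\zeta(w)$ be the radial projection of $w$ from $\zeta$ onto the unit circle, multiplied by $\min(1,r|w-\zeta|)$. For $|w|\le1$ we have $|\Pi_\zeta(w)-w|\le C(1-|w|)$. The averages over $\zeta$ of $|\nabla\Pi_\zeta(w)|^2$ and $W(|\Pi_\zeta(w)|^2)$ are at most $C\ln r$ and $Cr^{-2}$.

Take $\Pi_\zeta(Z)$ as a competitor, and join it to $U(re^{i\varphi})$ by linear interpolation in $r-1<|z|<r$. Averaging over $\zeta$ and using $F'\le Cr$, we get
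\[
F\le C\ln r\,\big(1+\sqrt{rF'}\big).
\]
With $t=\ln r$ and $X=F/t$, this implies $t\,dX/dt\ge cX^2$ whenever $X$ exceeds a fixed constant. Then $X$ would blow up at finite $t$. Hence $F\le C\ln r$, and $\liminf rF'<\infty$. Pohozaev's identity reads
\begin{equation}\label{poh}
2\int_{|z|<r}W=r\oint_{|z|=r}\Big(\tfrac12|\partial_\tau U|^2-\tfrac12|\partial_rU|^2+W\Big),
\end{equation}
where $\partial_\tau$ is the tangential derivative. Its right side is at most $rF'$, so $\int W<\infty$. As $\nabla U$ is bounded, $|U|\to1$ at infinity.

{\it Quantization}: Estimates (\ref{far1}) and (\ref{far2}) now pass to the limit for large $r=|z|$. They give
\[
1-|U|=O(r^{-3/2}),\qquad\nabla|U|=O(r^{-3/2}),\qquad\Delta\psi_U=O(r^{-7/3}).
\]
Since $\psi_U$ grows at most logarithmically, it is the Newtonian potential of $\Delta\psi_U$ plus a constant. Thus $\nabla\psi_U=d\,z/r^2+o(1/r)$, where $d$ is the degree of $U$ at infinity. The bound on $\psi_U$ forces $|d|\le1$, and (\ref{poh}) gives $\int W=\pi d^2/2$. So either $|U|\equiv1$, or $d=\pm1$ and $\int W=\pi/2$.

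The sets $\{|U|^2\le1-\theta\}$ have diameter less than a constant $M$ that is the same for all profiles. Otherwise some sequence of profiles would have two such points drifting apart. By a diagonal argument, the limits centered at these two points would be nontrivial profiles. Then $\liminf\int W\ge\pi$ along the sequence, which is impossible.

For $p\in\mathcal C$, call $\mathcal C\cap B(p,M\xi)$ the core of $p$, and let $\delta_p$ be the distance from $p$ to the rest of $\mathcal C$. We have shown that, uniformly for depth at least $\sigma$, the ratio $\delta_p/\xi$ tends to infinity and each core has degree $d_p=\pm1$.

\subsection*{Separation of the cores}

We first show that
\begin{equation}\label{log}
\psi(x)=\psi(p)+d_p\,n(p)\ln\frac{|x-p|}{\xi}+O(n(p))
\end{equation}
for $4M\xi\le|x-p|\le\frac12\min(\delta_p,1/L)$. Let $\bar\psi(t)$ be the mean of $\psi$ on the circle $|x-p|=t$. By (\ref{flux}) and (\ref{far1}),
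\[
t\bar\psi'(t)/n(p)=d_p-Lt^2+O\big([t+(\xi/t)^{3/2}]\ln(t/\xi)\big).
\]
Integration from $t=4M\xi$ proves (\ref{log}) for the mean. Next, $n$ varies by $O(n/L)$ on $B(p,1/L)$, so on this disc (\ref{osc}) gives
\begin{equation}\label{one}
d_p[\psi(x)-\psi(p)]\le n(p)\ln(2+|x-p|/\xi)+Cn(p).
\end{equation}
Thus, for a suitable $C$, the function $n(p)[\ln(t/\xi)+C]-d_p[\psi-\psi(p)]$ is nonnegative on the annulus $t/2\le|x-p|\le3t/2$. Its mean on the middle circle is $O(n(p))$. By (\ref{far2}) and Harnack's inequality it is $O(n(p))$ on that whole circle. This proves (\ref{log}).

We now claim that
\begin{equation}\label{sep}
\delta_p\ge L^{-2}\qquad\text{for all }p\in\mathcal C\text{ of depth at least }\sigma .
\end{equation}
Suppose not. Among points of $\mathcal C$ with $y>\sigma/2$, choose $p$ so that $\delta_p/\min(1,y-\sigma/2)$ is within a factor 2 of its infimum. Put $\delta=\delta_p$. Then $\delta\le CL^{-2}$, and $\delta_q\ge\delta/4$ for every $q\in\mathcal C$ within distance $cL^2\delta$ of $p$.

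In the variable $z=(x-p)/\delta$, the cores converge to a discrete set of points $z_k$. This set contains the origin and a point of the unit circle. By (\ref{one}), on bounded sets and for large $R$,
\[
H(z):=d_p\frac{\psi(p+\delta z)-\psi(p)}{n(p)}-\ln\frac\delta\xi\le\ln(1+|z|)+C ,
\]
with $C$ independent of the set. By (\ref{log}), $H$ is bounded on $|z|=1/10$. Harnack's inequality and (\ref{far2}) then show that $H$ converges, away from the $z_k$, to a harmonic function $H_\infty$.

If some core $q$ had $d_q=-d_p$, Eq.~(\ref{log}) would give $H=\ln(\delta/\xi)+O(1)$ at $q$. This contradicts the upper bound. So all signs agree, and $H_\infty=\ln|z-z_k|+O(1)$ near each $z_k$. There are at least two such points, so the circular means of $H_\infty$ grow at least as $2\ln|z|$. This again contradicts the upper bound, and (\ref{sep}) follows.

\subsection*{Radius and rms size}

By (\ref{sep}) a unit disc contains at most $CL^4$ cores. Integrating (\ref{far1}), and using $h\ge h_0y/S$, gives
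\[
\int_{y\ge\sigma}|\rho-n|\le CL^4\int_{y\ge\sigma}n\xi^{3/2}\le CL^4h_0^{-3/4}n_0S^2=o(n_0S).
\]
In the region $y\le\sigma$, the integrals of $\rho$ and $n$ with weight $1+r^2/S^2$ are at most $CSn|_{y=\sigma}\le Cn_0S^{1-1/\Gamma}$. Hence
\[
\int(1+r^2/S^2)\,|\rho-n|=o(1/S)\int\rho .
\]
Equation (\ref{R}) therefore holds with $R_*$ in place of $R$, up to a relative error $o(1/S)$. Since $1\le hP'/P\le1+\Gamma$, we obtain, in the original units,
\begin{equation}\label{RR}
R_*=R+o(\ell).
\end{equation}
The second moment of $n$ then gives part (iv) of the theorem.

\subsection*{Sign of the vortices}

Choose one point $p$ in each core and remove the hole $|x-p|<L^{-3}$. We call its boundary a positive or negative rim according to the sign of $d_p$. Outside the holes, (\ref{far2}) gives $\dv(\nabla\psi/n)=-2L+o(1)$. On a rim, (\ref{log}) gives
\begin{equation}\label{rim}
\psi=\psi(p)+d_p\,n(p)\ln(1/\xi)+O(n(p)\ln L).
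\end{equation}

{\it Comparison principle}: Let $G$ be a disc of bounded radius at depth at least $\sigma$, or a layer $\sigma\le y\le T$. Choose the unit of density so that $n\asymp1$ in $G$. Let $\chi\in C^{1,1}$ satisfy
\[
|\nabla\chi|\le CL,\qquad\dv(\nabla\chi/n)\ge-2L-o(L).
\]
Suppose that $\psi-\chi\ge-m$ on the positive rims and within distance $L^{-2}$ of $\partial G$. Then $\psi-\chi\ge-m-o(L)$ everywhere in $G$ outside the holes.

To prove this, add to $\chi$ an $o(L)$ multiple of $e^{k(x_1-x_1^0)}$ for a disc centered at $x^0$, or of $e^{ky}$ for a layer, with $k$ large and fixed. Then $\psi-\chi$ is a strict supersolution, so its minimum lies on $\partial G$ or on a rim. It cannot lie on a negative rim farther than $L^{-2}$ from $\partial G$. Indeed, from such a rim to the circle $|x-p|=L^{-2}/2$, Eq.~(\ref{log}) shows that $\psi$ falls by $n\ln L+O(1)$, while $\chi$ changes by $O(1/L)$. The same proof gives the mirror statement, an upper bound for $\psi-\chi$ when $\dv(\nabla\chi/n)\le-2L+o(L)$, with the roles of the rims exchanged.

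{\it Cores far from the edge}: Suppose that $p$ is a negative core whose depth tends to infinity. Set $n(p)=1$ and $\Lambda=\ln(1/\xi)\asymp L$, and fix $T$ with $LT^2\ge8\Lambda$. On $B(p,T)$ we have $|\nabla n|=o(1)$, and (\ref{osc}) gives $\psi\ge\psi(p)-\Lambda-o(L)$. By (\ref{rim}), $\psi\ge\psi(p)-o(L)$ on all positive rims in this disc. The comparison principle with $\chi=\psi(p)-L|x-p|^2/4$ then gives $\psi\ge\psi(p)-o(L)$ on the rim of $p$. This contradicts (\ref{rim}).

{\it Cores in the edge layer}: Set $n|_{y=1}=1$ and $\Psi=\psi/L$. By (\ref{H}) and (\ref{RR}), along a subsequence $n$ and $\nu$ converge locally uniformly to a common increasing function, again denoted by $\nu$. In any layer $\sigma\le y\le T$, the bound (\ref{obst}) holds both at a core and on its rim. Combining it with (\ref{rim}) gives
\begin{equation}\label{contact}
|\Psi|\le\tfrac12\nu+o(1)\ \text{ everywhere},\qquad
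\Psi=\tfrac12d_p\,\nu+o(1)\ \text{ on each rim}.
\end{equation}
Call a Lipschitz function $v(y)$ admissible if $v'\ge-2$, if $v'=-2$ for large $y$, and if
\[
\Psi_v(y):=\int_0^y\nu v\le\tfrac12\nu(y)\qquad\text{for all }y .
\]
We claim that, outside the holes and in every fixed layer,
\begin{equation}\label{low}
\Psi\ge\Psi_v-o(1).
\end{equation}
The function $\chi=L\int_0^ynv$ satisfies $\dv(\nabla\chi/n)=L(v'-v/r)\ge-2L-o(L)$. Since $\nu(2y)\le2^\Gamma\nu(y)$, we have $\Psi_v(T)\le-\nu(T)/2$ for large $T$. By (\ref{contact}), $\Psi-\Psi_v\ge-o(1)$ near $y=T$ and on positive rims, and $\Psi-\Psi_v\ge-\nu(\sigma)-o(1)$ near $y=\sigma$. The comparison principle gives (\ref{low}), because $\sigma$ is arbitrary and $\nu(0)=0$.

The choice $v=-2(y-T)_+$ shows that $\Psi\ge-o(1)$ up to any fixed depth $T$. By (\ref{contact}) there is no negative core at bounded depth either. Thus every core of depth at least $\sigma$ has degree $+1$.

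\subsection*{Counting the vortices}

Since $\nu$ increases, $J(y)\ge y+1/(2y)$, while $J(1)$ is bounded in terms of $\Gamma$. All minimum points of $J$ therefore lie in a compact subinterval of $(0,\infty)$ that depends only on $\Gamma$. We call its left end $2\sigma_0$. It follows that $K$ converges to the value belonging to the limiting $\nu$. Let $y_*$ be the smallest minimum point of the limiting $J$.

Put $v_0=K-2y$ and $\Psi_0=\Psi_{v_0}$. Then
\begin{equation}\label{gap}
\tfrac12\nu-\Psi_0=(J-K)\int_0^y\nu ,
\end{equation}
so $v_0$ is admissible and $\Psi\ge\Psi_0-o(1)$.

For the opposite inequality we apply the mirror comparison principle on $\sigma\le y\le y_*$, with $\chi=L\int_0^ynv_0$. There are no negative rims. Near $y=y_*$ we have $\Psi\le\nu/2+o(1)=\Psi_0+o(1)$. Near $y=\sigma$ the difference $\Psi-\Psi_0$ is at most $\nu(\sigma)+o(1)$. Hence $\Psi-\Psi_0\to0$ outside the holes, locally uniformly in $0<y\le y_*$.

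For $y<y_*$ we have $\Psi_0<\nu/2$, so (\ref{contact}) excludes cores from every compact subinterval of $(0,y_*)$. Together with (\ref{sep}), (\ref{RR}) and the preceding subsection, this proves part (i).

In this ring $\rho/n\to1$. Interior estimates for (\ref{far2}) give $\partial_y\Psi\to\nu(K-2y)$ uniformly in the angle. The degree of $\phi$ on a circle in the ring is $\Nv$, because every core inside it has degree $+1$. Equation (\ref{flux}) on that circle gives
\[
\Nv=L(S-y)^2-L(S-y)\,[K-2y+o(1)]=LS^2-[K+o(1)]\,LS .
\]
Now $LS^2=\Omega R_*^2$ and $LS=R_*\sqrt{\Omega L}$. By (\ref{RR}), replacing $R_*$ by $R$ costs only $o(R\sqrt{\Omega L})$. This proves part (ii).

Finally, let $y_*$ be the only minimum point, and suppose that for some fixed $\tau\in(0,1)$ there is no core with $\sigma\le y\le y_*+3\tau$. The degree is then $\Nv$ on all these circles. By (\ref{flux}), (\ref{far1}) and part (ii), the angular mean of $\Psi$ has derivative $\nu(K-2y)+o(1)$, so it converges to $\Psi_0$ up to depth $y_*+2\tau$.

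On the other hand, $J-K$ has a positive lower bound $\epsilon$ on $y\ge y_*+\tau$. By (\ref{gap}), the function
\[
v=v_0+\epsilon\min\{1,(y-y_*-\tau)_+\}
\]
is admissible, and $\Psi_v>\Psi_0$ at depth $y_*+2\tau$. This contradicts (\ref{low}) and proves part (iii).

\begin{thebibliography}{99}
\bibitem{abo} J. R. Abo-Shaeer, C. Raman, J. M. Vogels and W. Ketterle, Science {\bf 292}, 476 (2001).
\bibitem{AS} S. K. Adhikari and L. Salasnich, Vortex lattice in the crossover of a Bose gas from weak coupling to unitarity, arXiv:1805.10261 (2018).
\bibitem{feyn} R. P. Feynman, Prog. Low Temp. Phys. {\bf 1}, 17 (1955).
\bibitem{hall} H. E. Hall, Adv. Phys. {\bf 9}, 89 (1960).
\bibitem{SF} D. Stauffer and A. L. Fetter, Phys. Rev. {\bf 168}, 156 (1968).
\bibitem{SR} D. E. Sheehy and L. Radzihovsky, Phys. Rev. A {\bf 70}, 063620 (2004).
\bibitem{IM} R. Ignat and V. Millot, J. Funct. Anal. {\bf 233}, 260 (2006).
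\bibitem{CR} M. Correggi and N. Rougerie, Inhomogeneous vortex patterns in rotating Bose-Einstein condensates, arXiv:1205.2346 (2012).
\bibitem{kach} A. Kachmar, Energy of a rotating Bose-Einstein condensate in a harmonic trap, arXiv:1306.3296 (2013).
\bibitem{DS} G. Di Fratta and V. V. Slastikov, Vortex crystallization in rapidly rotating Bose-Einstein condensates I, arXiv:2612.25476 (2026). Part II, arXiv:2612.37587, treats the elastic deformation and the edge of that lattice.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{SS} E. Sandier and S. Serfaty, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 33}, 561 (2000).
\bibitem{CJ} A. Contreras and R. L. Jerrard, Local minimizers with unbounded vorticity for the 2d Ginzburg-Landau functional, arXiv:1911.06914 (2019).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
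\bibitem{mey} N. G. Meyers, Ann. Scuola Norm. Sup. Pisa {\bf 17}, 189 (1963).
\bibitem{sand} E. Sandier, Proc. Roy. Soc. Edinburgh A {\bf 128}, 349 (1998).
\bibitem{BMR} H. Brezis, F. Merle and T. Rivi\`ere, Arch. Rational Mech. Anal. {\bf 126}, 35 (1994).
\bibitem{HL} R. Hardt and F.-H. Lin, Comm. Pure Appl. Math. {\bf 40}, 555 (1987).
\end{thebibliography}

\end{document}
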